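\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda^{p,q}}
\newcommand{\lamc}{\lambda^{p,q}_{\mathrm{c}}}

\begin{document}

\title[An isoperimetric inequality for a twisted eigenvalue]{A short proof of an
isoperimetric inequality for a nonlinear twisted eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Croce, Henrot and Pisante stated that two equal balls minimize the
$(p,q)$-twisted Dirichlet eigenvalue at fixed volume. This is false for $q$ close
to the Sobolev exponent. Using only the P\'olya--Szeg\H{o} inequality, we prove
the corrected statement, with constant boundary values, for all exponents, and
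the original statement whenever $q(N-p)\le p(N-1)$. A complete disproof near the
Sobolev exponent is included.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the generalized twisted eigenvalue of a bounded open set
$\Omega\subset\R^N$,
\begin{equation}\label{def}
\lam(\Omega)=\inf\left\{\frac{\norm{\nabla u}_{L^p(\Omega)}}{\norm{u}_{L^q(\Omega)}}
\;:\; u\in W^{1,p}_0(\Omega),\ u\ne0,\ \int_\Omega|u|^{q-2}u\,dx=0\right\},
\end{equation}
where throughout
\begin{equation}\label{hyp}
1<p<\infty,\qquad 1<q<\infty,\qquad q<p^*=\frac{Np}{N-p}\quad\text{if }p<N .
\end{equation}
The question is whether
\begin{equation}\label{claim}
\lam(\Omega)\ge\lam(B_1\cup B_2),
\end{equation}
where $B_1$ and $B_2$ are disjoint balls, each of measure $|\Omega|/2$.

The linear eigenvalue, $p=q=2$, goes back to Barbosa and B\'erard \cite{BB}. For
it, Freitas and Henrot \cite{FH} proved \eqref{claim} by means of Bessel
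functions, and Salato and Zucco \cite{SZ} recently gave a proof by shape
derivatives. The problem on an interval was solved by Dacorogna, Gangbo and
Sub\'ia \cite{DGS}.

The main theorem of Croce, Henrot and Pisante \cite{CHP} asserts \eqref{claim} in
the whole range \eqref{hyp}. \emph{In that generality the assertion is false, so
it cannot be proved at full strength.} The failure was discovered by Nazarov
\cite{Naz}. The derivation of the Euler equation in \cite{CHP} adds a constant to
a competitor, which then leaves $W^{1,p}_0(\Omega)$. The corrigendum \cite{CHP2}
acknowledges that the proof is incorrect and passes to a larger space, of the kind
introduced by Greco and Lucia \cite{GL} (our description of \cite{CHP2} relies in
part on the account in \cite{SZ}). Accordingly, we denote by $\lamc(\Omega)$ the
infimum \eqref{def} with $W^{1,p}_0(\Omega)$ replaced by $W^{1,p}_0(\Omega)+\R$,
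the space of functions taking one constant value on $\partial\Omega$. Clearly
$\lam(\Omega)\ge\lamc(\Omega)$.

Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{hyp}. Let $\Omega\subset\R^N$ be bounded and open, and let
$B_1,B_2$ be disjoint balls of measure $|\Omega|/2$.
\begin{enumerate}
\item[(i)] We have $\lamc(\Omega)\ge\lamc(B_1\cup B_2)$.
\item[(ii)] If $q(N-p)\le p(N-1)$, then
\[
\lam(\Omega)\ge\lam(B_1\cup B_2)=\lamc(B_1\cup B_2).
\]
\end{enumerate}
\end{thm}

Part (i) is the corrected form of the theorem of \cite{CHP}, for all exponents.
Part (ii) is the original form. It covers every $q$ when $p\ge N$, and every
$q\le p(N-1)/(N-p)$ when $p<N$. For $N\ge2$ we know of no earlier valid proof of
it beyond the linear case. Some restriction is necessary:

\begin{thm}[cf.\ Nazarov \cite{Naz}]\label{false}
Assume \eqref{hyp}, $p<N$ and
\begin{equation}\label{naz}
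q>p\Big(1+\frac{q-1}{N}\Big)^2-\frac{(q-1)^2}{N}.
\end{equation}
Then \eqref{claim} fails for some union $\Omega$ of two unequal balls. Condition
\eqref{naz} holds for all $q$ close enough to $p^*$.
\end{thm}

For instance, if $N=3$ and $p=2$, then \eqref{claim} is true for $1<q\le4$ and
false for $(5+3\sqrt5)/2<q<6$. We do not decide \eqref{claim} for the exponents
lying between the ranges of the two theorems.

The proof of Theorem \ref{main} has two steps. In Section \ref{s2} we rearrange a
function so that the values above its median fill one ball and those below fill
the other. The two balls are then equal by construction, and (i) follows. In
Section \ref{s3} we cut the rearranged function at a suitable level and apply the
Sobolev inequality of a ball to each piece, which gives (ii). We use none of the
following ingredients of \cite{CHP}: existence and regularity of eigenfunctions,
the Euler equation, simplicity, domain derivatives and the Pohozaev identity.
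Theorem \ref{false} is not used in these steps and is proved in the Appendix.

The devices we combine are classical. The positive and negative parts are
symmetrized separately in \cite{FH,CHP}. Splitting at the median, with a weight
depending on $\min\{s,|\Omega|-s\}$, is customary for Poincar\'e inequalities of
Neumann type; see for example Cianchi \cite{Ci}. The change of variable in Section
\ref{s3} is of Emden--Fowler type, and for $p=N$ it is the one used by Moser
\cite{Mo}.

\section{Rearrangement onto two equal balls}\label{s2}

Let $B$ be the unit ball and $\omega_N=|B|$. By scaling we may assume
$|\Omega|=2\omega_N$. We write $D=B_1\cup B_2$, where $B_1,B_2$ are unit balls
with centers $x_1,x_2$. The eigenvalues of $D$ do not depend on the centers, so we
take the closures to be disjoint. We set $u_\pm=\max\{\pm u,0\}$.

We recall the basic property of the Schwarz rearrangement (see \cite{Ka,BZ}).

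\begin{thm}[P\'olya--Szeg\H{o}]\label{PS}
Let $h\in W^{1,p}_0(\Omega)$ be non-negative, and let $h^*\ge0$ be the radial
non-increasing function on $\R^N$ with $|\{h^*>t\}|=|\{h>t\}|$ for all $t>0$. Then
$h^*\in W^{1,p}(\R^N)$ and $\norm{\nabla h^*}_{L^p}\le\norm{\nabla h}_{L^p}$.
\end{thm}

A radial function on a ball is in $W^{1,p}$ exactly when its profile is locally
absolutely continuous away from the center and its gradient is in $L^p$. It is in
$W^{1,p}_0$ when, in addition, the profile vanishes at the boundary. If
$h(x)=\psi(|x|^N)$, then in the variable $s=|x|^N$
\begin{equation}\label{vol}
dx=\omega_N\,ds,\qquad |\nabla h|^p=N^ps^\gamma|\psi'(s)|^p,\qquad
\gamma=\frac{p(N-1)}{N}\ge0 .
\end{equation}

\begin{lemma}\label{fold}
For every $u\in W^{1,p}_0(\Omega)+\R$ there is a non-increasing, locally
absolutely continuous function $\phi$ on $(0,2)$ such that
\begin{equation}\label{w}
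w(x)=\begin{cases}\phi(|x-x_1|^N), & x\in B_1,\\
\phi(2-|x-x_2|^N), & x\in B_2,\end{cases}
\end{equation}
is equimeasurable with $u$, belongs to $W^{1,p}_0(D)+\R$, and satisfies
$\norm{\nabla w}_{L^p(D)}\le\norm{\nabla u}_{L^p(\Omega)}$.
\end{lemma}

\begin{proof}
Subtracting a constant, we may suppose that $u\in W^{1,p}_0(\Omega)$. Write
$(u_+)^*(x)=\psi_1(|x|^N)$ and $(u_-)^*(x)=\psi_2(|x|^N)$, and set
\[
\phi(s)=\psi_1(s)-\psi_2(2-s),\qquad 0<s<2 .
\]
Since $|\{u>0\}|+|\{u<0\}|\le2\omega_N$, the two terms are non-zero on disjoint
intervals. Hence $w$ is equimeasurable with $u$. By Theorem \ref{PS} and
\eqref{vol},
\begin{align*}
\int_\Omega|\nabla u|^p\,dx
&\ge N^p\omega_N\int_0^2\Big(s^\gamma|\psi_1'(s)|^p
+(2-s)^\gamma|\psi_2'(2-s)|^p\Big)ds\\
&\ge N^p\omega_N\int_0^2\min\{s,2-s\}^\gamma|\phi'(s)|^p\,ds
=\int_D|\nabla w|^p\,dx .
\end{align*}
Finally, $w$ takes the same value $\phi(1)$ on $\partial B_1$ and on
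$\partial B_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $u$ be admissible for $\lamc(\Omega)$. Equimeasurability preserves both the
$L^q$ norm and the constraint. So $w$ is admissible for $\lamc(D)$, and its
quotient is at most that of $u$.
\end{proof}

\section{The shape optimization problem with zero boundary values}\label{s3}

Let $S$ be the infimum of $\norm{\nabla h}_{L^p}^p/\norm{h}_{L^q}^p$ over
$W^{1,p}_0(B)\setminus\{0\}$. By scaling, every $h\in W^{1,p}_0(\{|x|<R\})$
satisfies
\begin{equation}\label{sob}
\int|\nabla h|^p\,dx\ge S\,R^{-\theta}\Big(\int|h|^q\,dx\Big)^{p/q},
\qquad\theta=p-N+\frac{Np}{q}>0 .
\end{equation}
The test functions $h(x-x_1)-h(x-x_2)$, with $h\in W^{1,p}_0(B)$, show that
\begin{equation}\label{upper}
[\lam(D)]^p\le2^{1-p/q}S .
\end{equation}
For the matching lower bound, the constraint enters only through the convexity of
$s\mapsto|s|^q$:
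\begin{equation}\label{const}
\int_D|w|^{q-2}w\,dx=0\quad\Longrightarrow\quad
\norm{w-c}_{L^q(D)}\ge\norm{w}_{L^q(D)}\quad\text{for all }c\in\R .
\end{equation}
We are therefore free to cut $w$ at any level.

\begin{lemma}\label{cut}
Assume $q(N-p)\le p(N-1)$, and let $w\in W^{1,p}(D)$ be a non-constant function of
the form \eqref{w}, with $\phi$ as in Lemma \ref{fold}. Then there is $c\in\R$
such that
\[
\int_D|\nabla w|^p\,dx\ge2^{1-p/q}S\,\norm{w-c}_{L^q(D)}^p .
\]
\end{lemma}

\begin{proof}
We use a radial variable in which the energy has no weight. Let
$a=\frac{N-p}{p-1}$, so that $N+a=\frac{p(N-1)}{p-1}\ge0$. For $1+at>0$ put
\[
r(t)=(1+at)^{-1/a}\qquad(r(t)=e^{-t}\text{ if }a=0).
\]
Then $r(0)=1$, and $r$ decreases to $0$ as $t\to T$, where $T=1/|a|$ if $a<0$ and
$T=\infty$ otherwise. Since $r'=-r^{1+a}=-r^{(N-1)/(p-1)}$, a radial function with
value $v(t)$ at $|x|=r(t)$ satisfies
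\begin{equation}\label{cap}
|\nabla v|^p\,dx=N\omega_N|v'(t)|^p\,dt,\qquad dx=N\omega_N\,r(t)^{N+a}\,dt .
\end{equation}
We describe $w$ by the continuous non-decreasing function $v$ on $(-T,T)$ given by
$v(t)=\phi(r(t)^N)$ for $t\ge0$ and $v(t)=\phi(2-r(-t)^N)$ for $t\le0$. For
$|\tau|<T$ we set $c=v(\tau)$ and
\[
Q_\pm=\int_D(w-c)_\pm^q\,dx,\qquad Q=Q_++Q_-=\norm{w-c}_{L^q(D)}^q .
\]
These quantities depend continuously on $\tau$.

Suppose $|a\tau|<1$. On the ball of radius $r(\tau)$ define $h(x)=v(t)-c$ for
$|x|=r(t)$, $\tau<t<T$. This function vanishes on the boundary. Since
$r(t)\ge r(|t|)$, formula \eqref{cap} gives
\[
\int|\nabla h|^p\,dx=N\omega_N\int_\tau^T|v'|^p\,dt,\qquad
\int h^q\,dx\ge N\omega_N\int_\tau^T(v-c)^q\,r(|t|)^{N+a}\,dt=Q_+ .
\]
We apply \eqref{sob} to $h$, and likewise to the function $c-v(-t)$, $-\tau<t<T$,
on the ball of radius $r(-\tau)$. The sum of the two inequalities is
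\begin{equation}\label{key}
\int_D|\nabla w|^p\,dx=N\omega_N\int_{-T}^T|v'|^p\,dt
\ge S\Big(r(\tau)^{-\theta}Q_+^{p/q}+r(-\tau)^{-\theta}Q_-^{p/q}\Big).
\end{equation}
It remains to choose $\tau$ so that the bracket is at least $2(Q/2)^{p/q}$.

\emph{Case $p\ge N$.} By continuity there is $c\in\R$ with
$\int_D(w-c)_+^q\,dx=\int_D(w-c)_-^q\,dx$. As $w$ is not constant, both integrals
are positive. Hence $\inf v<c<\sup v$, and $c=v(\tau)$ for some $|\tau|<T$. Here
$a\le0$, so $|a\tau|<1$. The function $r(t)^{-\theta}$ equals
$(1+at)^{\theta/a}$ or $e^{\theta t}$, and is convex. Thus
$r(\tau)^{-\theta}+r(-\tau)^{-\theta}\ge2$, which suffices because $Q_\pm=Q/2$.

\emph{Case $p<N$.} Here $a>0$ and $r(\pm\tau)^{-\theta}=(1\pm a\tau)^{\theta/a}$.
Written in this form, \eqref{key} extends by continuity to $|\tau|\le1/a$. The
function $(1-a\tau)Q_+-(1+a\tau)Q_-$ is non-negative at $\tau=-1/a$ and
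non-positive at $\tau=1/a$. At one of its zeros we have $Q_\pm=(1\pm a\tau)Q/2$,
and the bracket equals
\[
\big[(1+a\tau)^m+(1-a\tau)^m\big](Q/2)^{p/q},\qquad
m=\frac\theta a+\frac pq=1+p\Big(\frac{p(N-1)}{q(N-p)}-1\Big).
\]
Our hypothesis says exactly that $m\ge1$, so $(1+a\tau)^m+(1-a\tau)^m\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $u$ be admissible for $\lamc(\Omega)$; in particular it is not constant. Let
$w$ be given by Lemma \ref{fold}. By Lemma \ref{cut} and \eqref{const},
\[
\norm{\nabla u}_{L^p(\Omega)}^p\ge\norm{\nabla w}_{L^p(D)}^p
\ge2^{1-p/q}S\norm{w-c}_{L^q(D)}^p\ge2^{1-p/q}S\norm{u}_{L^q(\Omega)}^p .
\]
Together with \eqref{upper}, this gives
\[
[\lam(\Omega)]^p\ge[\lamc(\Omega)]^p\ge2^{1-p/q}S\ge[\lam(D)]^p .
\]
For $\Omega=D$ all these inequalities are equalities.
\end{proof}

\begin{rem}
If $q\le p$, Lemma \ref{cut} needs no change of variable. Take $c=\phi(1)$, apply
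\eqref{sob} to $w-c$ on $B_1$ and on $B_2$, and use the convexity of
$s\mapsto s^{p/q}$. In particular, the inequality of Freitas and Henrot follows
directly from Lemma \ref{fold} and \eqref{const}.
\end{rem}

\section{Appendix}

Here we prove Theorem \ref{false}. Condition \eqref{naz} and the dilations in
Step 3 are due to Nazarov \cite{Naz}. His argument takes for granted that the
minimizer on two equal balls is odd. Steps 1 and 2 replace this assumption. We
need one more known fact \cite{BZ}: if equality holds in Theorem \ref{PS}, then
for almost every $t\in(0,\operatorname{ess\,sup}h)$ the set $\{h>t\}$ is a ball up
to a null set.

\begin{proof}[Proof of Theorem \ref{false}]
Suppose that \eqref{claim} holds for all unions of two disjoint balls, and put
$\Lambda=[\lam(D)]^p$. For $h\ge0$ write
\[
E(h)=\int|\nabla h|^p\,dx,\qquad Q(h)=\int h^q\,dx,\qquad M(h)=\int h^{q-1}\,dx .
\]
Call a pair $(f,g)$ \emph{admissible} if $f,g$ are non-negative, non-zero
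$W^{1,p}_0$ functions on two balls of total measure at most $2\omega_N$, and
$M(f)=M(g)$. We have $[\lam(t\Omega)]^p=t^{-\theta}[\lam(\Omega)]^p$. Hence every
admissible pair satisfies
\begin{equation}\label{opt}
E(f)+E(g)\ge\Lambda\big(Q(f)+Q(g)\big)^{p/q},
\end{equation}
with strict inequality if the total measure is less than $2\omega_N$.

\smallskip
\emph{Step 1: an extremal pair on unit balls.} Since $W^{1,p}_0(D)$ embeds
compactly in $L^q(D)$, the value $\lam(D)$ is attained at some $u$ with
$\norm{u}_{L^q(D)}=1$. From now on let $f=(u_+)^*$ and $g=(u_-)^*$. This pair is
admissible, and $E(f)+E(g)\le\Lambda$ by Theorem \ref{PS}. So equality holds in
\eqref{opt}. It follows that $|\{u>0\}|+|\{u<0\}|=2\omega_N$, and that equality
holds in Theorem \ref{PS} for $u_+$ and $u_-$. Almost all superlevel sets of
$u_\pm$ are therefore balls contained in $D$, up to null sets, and have measure at
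most $\omega_N$. Hence $|\{u>0\}|=|\{u<0\}|=\omega_N$, so $f$ and $g$ are positive
exactly on $B$.

\smallskip
\emph{Step 2: $E(f)=\Lambda Q(f)$ and $E(g)=\Lambda Q(g)$.} Write
$f(x)=\psi(|x|^N)$. For small $c>0$ choose $\eta>0$ with $\psi(1-\eta)=c$; then
$\eta\to0$ as $c\to0$. Set $f_c=(f-c)_+$ and
\[
g_c(x)=\begin{cases}g(x)+c, & |x|<1,\\
c-\psi(2-|x|^N), & 1\le|x|^N<1+\eta,\\
0, & \text{otherwise.}\end{cases}
\]
These functions are supported in balls of measure $(1-\eta)\omega_N$ and
$(1+\eta)\omega_N$. Let $\delta=E(f)-E(f_c)\ge0$. By \eqref{vol} and
\eqref{const},
\begin{equation}\label{shift}
E(g_c)\le E(g)+\Big(\frac{1+\eta}{1-\eta}\Big)^{\gamma}\delta,\qquad
Q(f_c)+Q(g_c)=\int_B\big(|f-c|^q+(g+c)^q\big)dx\ge1 .
\end{equation}
Define $\varepsilon$ by $M((1+\varepsilon)f_c)=M(g_c)$. We have
$M(f_c)<M(f)=M(g)<M(g_c)$, and the outer terms tend to $M(f)$ as $c\to0$. Hence
$\varepsilon\to0^+$. By Fatou's lemma, $M(g_c)\ge M(g)+kc$ for some $k>0$ and all
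small $c$, so $c=O(\varepsilon)$. Convexity then gives
\[
Q(f)\ge Q(f_c)\ge Q(f)-qcM(f)=Q(f)-O(\varepsilon).
\]

The pair $(Af_c,g)$ is admissible for some $A\in(1,1+\varepsilon)$. For this pair,
\eqref{opt} yields $\Lambda-\delta+O(\varepsilon)\ge\Lambda-O(\varepsilon)$, so
$\delta=O(\varepsilon)$. Now apply \eqref{opt} to the admissible pair
$((1+\varepsilon)f_c,g_c)$. By \eqref{shift},
\[
\Lambda+p\varepsilon E(f)+o(\varepsilon)\ge
\Lambda\big(1+q\varepsilon Q(f)+o(\varepsilon)\big)^{p/q},
\]
whence $E(f)\ge\Lambda Q(f)$. In the same way $E(g)\ge\Lambda Q(g)$. The sum of
these two inequalities is an equality, so each of them is.

\smallskip
\emph{Step 3: dilations.} Put $\kappa=Q(f)$, $\beta=1/(q-1)$ and
$\alpha=p\beta+p/N-1$. The map $h\mapsto s^{-\beta}h(s^{-1/N}\,\cdot\,)$ preserves
$M$. It multiplies $E$ by $s^{-\alpha}$, $Q$ by $s^{-\beta}$, and the measure of
the support by $s$. Apply it to $f$ with $s=1+y$ and to $g$ with $s=1-y$, where
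$|y|<1$. By \eqref{opt} and Step 2, the function
\begin{align*}
F(y)={}&\frac1p\log\big[\kappa(1+y)^{-\alpha}+(1-\kappa)(1-y)^{-\alpha}\big]\\
&-\frac1q\log\big[\kappa(1+y)^{-\beta}+(1-\kappa)(1-y)^{-\beta}\big]
\end{align*}
has a minimum at $y=0$. Now $F'(0)=(1-2\kappa)(\alpha/p-\beta/q)$ and
$\alpha/p-\beta/q=\theta/(Np)>0$, so $\kappa=1/2$. Then
\[
F''(0)=\frac{\alpha(\alpha+1)}{p}-\frac{\beta(\beta+1)}{q}
=\beta^2\Big[p\Big(1+\frac{q-1}{N}\Big)^2-\frac{(q-1)^2}{N}-q\Big],
\]
which is negative by \eqref{naz}. This is a contradiction.

Finally, at $q=p^*$ we have $\alpha/p=\beta/q$, and the last expression equals
$\beta^2(p-q)/q^2<0$. Hence \eqref{naz} holds for $q$ near $p^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} L. Barbosa and P. B\'erard, \emph{Eigenvalue and ``twisted''
eigenvalue problems, applications to CMC surfaces}, J. Math. Pures Appl.
\textbf{79} (2000), 427--450.

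\bibitem{BZ} J. E. Brothers and W. P. Ziemer, \emph{Minimal rearrangements of
Sobolev functions}, J. Reine Angew. Math. \textbf{384} (1988), 153--179.

\bibitem{Ci} A. Cianchi, \emph{A sharp form of Poincar\'e type inequalities on
balls and spheres}, Z. Angew. Math. Phys. \textbf{40} (1989), 558--569.

\bibitem{CHP} G. Croce, A. Henrot and G. Pisante, \emph{An isoperimetric
inequality for a nonlinear eigenvalue problem}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{29} (2012), 21--34; arXiv:1103.6024.

\bibitem{CHP2} G. Croce, A. Henrot and G. Pisante, \emph{Corrigendum to ``An
isoperimetric inequality for a nonlinear eigenvalue problem''}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 485--487.

\bibitem{DGS} B. Dacorogna, W. Gangbo and N. Sub\'ia, \emph{Sur une
g\'en\'eralisation de l'in\'egalit\'e de Wirtinger}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{9} (1992), 29--50.

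\bibitem{FH} P. Freitas and A. Henrot, \emph{On the first twisted Dirichlet
eigenvalue}, Comm. Anal. Geom. \textbf{12} (2004), 1083--1103.

\bibitem{GL} A. Greco and M. Lucia, \emph{Laplacian eigenvalues for mean zero
functions with constant Dirichlet data}, Forum Math. \textbf{20} (2008), 763--782.

\bibitem{Ka} B. Kawohl, \emph{Rearrangements and Convexity of Level Sets in PDE},
Lecture Notes in Math. 1150, Springer, Berlin, 1985.

\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger},
Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem{Naz} A. I. Nazarov, \emph{On symmetry and asymmetry in a problem of shape
optimization}, arXiv:1208.3640 (2012).

\bibitem{SZ} E. Salato and D. Zucco, \emph{An isoperimetric inequality for twisted
eigenvalues with one orthogonality constraint}, Calc. Var. Partial Differential
Equations (2026), doi:10.1007/s00526-026-03305-5; arXiv:2505.05277.

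\end{thebibliography}

\end{document}
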